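\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{No Bers constant for root lengths of Hitchin representations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 3$, we construct Hitchin representations of a closed surface group into $\PSL(n,\R)$ for which all eigenvalue gaps of all simple closed curves are arbitrarily large. The same holds for curves with any bounded number of self-intersections.
\end{abstract}

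\maketitle

\section{Introduction.}

Fix a closed oriented surface $S$ of genus $g\geq 2$, write $\Gamma=\pi_1(S)$, and let $\iota:\PSL(2,\R)\to\PSL(n,\R)$ be given by the action on binary forms of degree $n-1$. A representation $\rho:\Gamma\to\PSL(n,\R)$ is \emph{Hitchin} if it can be deformed continuously to the composition of $\iota$ with the holonomy of a hyperbolic metric. The conjugacy classes of these representations form the \emph{Hitchin component} $\Hit_n(S)$. Labourie \cite{Lab} proved that for Hitchin $\rho$ and $\gamma\neq 1$, the eigenvalues of $\rho(\gamma)$ are, up to a common sign, real numbers $\lambda_1>\dots>\lambda_n>0$. An oriented non-contractible closed curve thus has $n-1$ \emph{root lengths}
\[l^k_\rho(\gamma)=\log\frac{\lambda_k}{\lambda_{k+1}},\qquad k=1,\dots,n-1.\]
Their sum is its \emph{Hilbert length}. When $n=2$, both notions are the hyperbolic length.

A theorem of Bers \cite{Ber} says that every hyperbolic metric on $S$ has a pants decomposition whose lengths are bounded in terms of $g$ alone. It is the starting point for Mumford-type compactness arguments and for volume estimates on moduli space. For $n\geq 3$, Zhang \cite{Zha} showed that it has no analog for the Hilbert length. He found Hitchin representations for which every closed curve has large Hilbert length, and the Hilbert entropy is close to $0$.

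Root lengths are much closer to hyperbolic lengths. By a theorem of Potrie and Sambarino \cite{PS}, their entropy is constant: for every Hitchin $\rho$ and every $k$,
\begin{equation}\label{entropy}
\lim_{x\to\infty}\frac1x\log\#\{\text{closed curves }\gamma: l^k_\rho(\gamma)\leq x\}=1.
\end{equation}
They give analogs of the Weil--Petersson metric \cite{BCLS} and of Thurston's metric \cite{CDPW} with no need for renormalization, and they satisfy a collar lemma \cite{LZ}. In particular, the loss of entropy in Zhang's examples cannot happen for root lengths. This leaves the question of whether Bers' theorem holds for them. To our knowledge it was not known, for any $n\geq3$, whether there is always even one simple closed curve with one bounded root length.

We answer this question in the negative. Fix a hyperbolic metric on $S$, and let $l(\gamma)$ be the length of the geodesic homotopic to $\gamma$.

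\begin{thm}\label{main}
Let $n\geq 3$, $K\geq 0$ and $L>0$. There is $\rho\in\Hit_n(S)$ such that
\[l^k_\rho(\gamma)\geq L\cdot l(\gamma)\]
for every $k=1,\dots,n-1$ and every non-contractible closed curve $\gamma$ with at most $K$ self-intersections.
\end{thm}

Neither $n\geq 3$ nor the bound on self-intersections can be dropped (see Section \ref{sharp}). Every linear form that is non-negative on the Weyl chamber is a non-negative combination of the simple roots. The theorem therefore decides the question for all the associated length functions at once.

\begin{cor}\label{bers}
Let $n\geq 3$, let $c_1,\dots,c_{n-1}\geq0$ be not all zero, and let $\mathcal C$ be a finite union of mapping class group orbits of non-contractible closed curves, for example the set of simple ones. Then the function
\[\rho\mapsto\inf_{\gamma\in\mathcal C}\sum_k c_k\,l^k_\rho(\gamma)\]
is unbounded on $\Hit_n(S)$.
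\end{cor}

Thurston \cite{Thu} proved that his distance between two hyperbolic metrics can be computed from simple closed curves alone. For root lengths this fails as badly as possible.

\begin{cor}\label{thurston}
Let $n\geq 3$, $\rho_0\in\Hit_n(S)$ and $\epsilon>0$. There is $\rho\in\Hit_n(S)$ such that for every $k$,
\[\sup_{\gamma\text{ simple}}\frac{l^k_{\rho_0}(\gamma)}{l^k_\rho(\gamma)}\leq\epsilon
\qquad\text{and}\qquad
\sup_{\gamma\neq 1}\frac{l^k_{\rho_0}(\gamma)}{l^k_\rho(\gamma)}\geq1.\]
\end{cor}

As in \cite{Zha}, we deform the interiors of the pairs of pants in a decomposition while keeping their boundary eigenvalues fixed. Here the direction of the deformation matters. We use the coordinates of Fock and Goncharov \cite{FG}, and choose two hives, in the sense of Knutson and Tao \cite{KT}, that keep the potentials of Goncharov and Shen \cite{GS} at each boundary component bounded above and below. Then a simple arc joining two different boundary components contributes a large amount to every root length. A simple arc that returns to the same component need not do so. However, it forces the curve to cross one pants curve in both directions with nearly the same twisting, and a generic gluing makes one of these two crossings contribute. The contributions are added up with the Birkhoff--Hopf theorem. This handles all but finitely many curves, and a determinantal inequality of Skandera \cite{Ska,RS} lets us treat the rest by a perturbation.

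For $n=3$, Loftin, Tamburelli and Wolf \cite{LTW} computed the asymptotic eigenvalues of each closed curve along rays of cubic differentials. That may offer another approach to this case, but we do not use it.

\tableofcontents

\section{Proof of Theorem.}

Sections \ref{curves}, \ref{flags} and \ref{matrices} contain the facts that we need about curves, flags and positive matrices. We construct the representations in Section \ref{construction}, estimate their holonomy across a pair of pants in Section \ref{crossing}, and finish in Section \ref{end}.

Throughout, $n\geq 3$ and $K$ are fixed. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $n$, $K$, the metric on $S$ and choices that are made once and for all. They never depend on the curve $\gamma$ or on the parameters $r,T,\sigma,R$ introduced below.

\subsection{Curves with few self-intersections.}\label{curves}
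Fix a geodesic pants decomposition of $S$. On each pants curve $e$, choose a base point and a preferred direction of crossing. Orient $e$ so that it points to the left when crossed in that direction.

In a pair of pants, consider essential arcs up to homotopies that let the endpoints slide along the boundary. There are six unoriented simple classes. Three \emph{seams} join distinct boundary components, and three \emph{waves} join a component to itself. Only finitely many classes of arcs or of closed curves have at most $K$ self-intersections, because there are finitely many up to homeomorphism and the mapping class group of a pair of pants is finite. In each pair of pants, represent each such oriented class of arcs by a path between base points, compatibly with reversal. Call the resulting finite set of paths $\Ac$.

Let $\gamma$ be a primitive closed geodesic with at most $K$ self-intersections that crosses some pants curve. The pants curves cut it into $N\geq1$ arcs. Sliding their endpoints to the base points gives a free homotopy
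\begin{equation}\label{normal}
\gamma\simeq\kappa_1e_1^{\pm m_1}\kappa_2e_2^{\pm m_2}\cdots\kappa_Ne_N^{\pm m_N},\qquad \kappa_i\in\Ac,\quad m_i\in\Z.
\end{equation}
Here $e_i$ is the pants curve crossed after $\kappa_i$, and the sign is $+$ exactly when it is crossed in the preferred direction. Indices are taken modulo $N$. Set $|\gamma|=N+\sum|m_i|$. Then $l(\gamma)\leq C|\gamma|$, and only finitely many $\gamma$ have $|\gamma|$ below a given bound.

\begin{lem}\label{topology}
At most $K$ of the $\kappa_i$ are neither seams nor waves. If $e_i=e_j$, then $|m_i-m_j|\leq C$.
\end{lem}

\begin{proof}
Each arc in a non-simple class accounts for a self-intersection of $\gamma$, which proves the first claim.

Let $e=e_i=e_j$. Choose a lift $\tilde e$ and a lift $\tilde p\in\tilde e$ of the base point, and regard $e$ as the deck transformation along $\tilde e$. Let $\tilde P_1,\tilde P_2$ be the lifted pairs of pants before and after $\tilde e$ in the preferred direction. The boundary lines of $\tilde P_s$ other than $\tilde e$ are linearly ordered by the direction of $\tilde e$. Let $\mathcal B_s$ be the finite set of those that are joined to $\tilde p$ by a lift of a path in $\Ac$. There is an integer $C_0$ such that for $q\geq C_0$ and $s=1,2$, every line of $e^q\mathcal B_s$ comes after every line of $\mathcal B_s$.

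The two arcs of $\gamma$ adjacent to the $i$th crossing lift to a segment $\beta_i$ that joins a line of $\mathcal B_1$ to a line of $e^{m_i}\mathcal B_2$. Define $\beta_j$ in the same way, and suppose that $m_i\geq m_j$. If $C_0\leq q\leq m_i-m_j-C_0$, then the endpoints of $\beta_i$ and $e^q\beta_j$ occur in opposite orders on the two sides of $\tilde e$. So the segments cross. Each segment covers $\gamma$ at most twice, so each self-intersection of $\gamma$ arises from at most $8$ values of $q$. Hence $m_i-m_j\leq 2C_0+8K$.
\end{proof}

\subsection{Normed flags.}\label{flags}
Let $U$ be the group of lower unitriangular matrices, and let $y_i(t)\in U$ have $t$ in position $(i+1,i)$ and no other non-zero entry below the diagonal. Fix a reduced word $(i_1,\dots,i_p)$ for the longest permutation, so that $p=n(n-1)/2$. The products
\begin{equation}\label{lusztig}
y_{i_1}(t_1)\cdots y_{i_p}(t_p),\qquad t_1,\dots,t_p>0,
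\end{equation}
form a semigroup $U_{>0}$. Every \emph{non-trivial} minor, meaning one that does not vanish identically on $U$, is positive on $U_{>0}$ \cite{Lus}.

We write $A^i$ for the $i$-dimensional subspace of a complete flag $A$. A triple of flags $(A,B,F)$ is \emph{positive} if, for some basis, $A$ is the flag of $(e_n,\dots,e_1)$, $B$ is the flag of $(e_1,\dots,e_n)$, and $F=uB$ with $u\in U_{>0}$.

\begin{definition}
A \emph{normed flag} $A$ is a basis of $\R^n$ of determinant $\pm1$, up to upper triangular changes of basis with diagonal entries $\pm1$. We call these bases \emph{unit bases} of $A$. For normed flags $A,B,F$ and $i+j+k=n$, let $\Delta_{ijk}$ be the absolute value of the determinant formed by the first $i$, $j$ and $k$ vectors of unit bases of $A$, $B$ and $F$.
\end{definition}

We use the following results of Fock--Goncharov \cite{FG} and Labourie \cite{Lab}.
\begin{enumerate}
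\item[(F1)] Positivity of a triple is invariant under permutations, and implies that no $\Delta_{ijk}$ vanishes.
\item[(F2)] The $\Delta_{ijk}$ with $i,j,k<n$ are global coordinates, taking arbitrary positive values, on the space of positive triples of normed flags modulo matrices of determinant $\pm1$.
\item[(F3)] A Hitchin representation has a continuous equivariant map $\xi$ from $\partial_\infty\Gamma$ to the space of flags. It sends attracting fixed points to attracting flags, and triples of distinct points to positive triples.
\end{enumerate}

All signs will be determined by the following \emph{continuity principle}. Let $A$ and $B$ be the flags of the reversed and the standard basis. If a path $u(T)$ in $U$ starts in $U_{>0}$ and $(A,B,u(T)B)$ is always positive, then the path stays in $U_{>0}$. Indeed, $u(T)$ is conjugate into $U_{>0}$ by a diagonal matrix. So its subdiagonal entries never vanish and remain positive, which forces the entries of that diagonal matrix to have one sign. The same principle holds for upper unitriangular matrices.

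Let $A$ be a normed flag and $B,F$ flags transverse to it. There is a unique unipotent map that fixes $A$ and takes $B$ to $F$. Let $W_i(A;B,F)$ be the absolute value of its $(i,i+1)$ entry in a unit basis of $A$. This does not depend on the unit basis, and is symmetric in $B$ and $F$. When $n=2$, it is the length of a horocyclic arc.

If $B$ is also normed, there are unit bases $(e_i)$ of $A$ and $(e_i')$ of $B$ with $e'_i=h_ie_{n+1-i}$ and $h_i>0$. Let $h(A,B)$ be the diagonal matrix with entries $h_i$. Then $h_1\cdots h_k=\Delta_{n-k,k,0}$. Two pairs with the same $h$ differ by a matrix of determinant $\pm1$, and there are only finitely many such matrices.

Part (1) of the next lemma is the formula of Goncharov and Shen for their potential \cite[Section 3]{GS}. We include a proof. It exchanges one flag for another one dimension at a time, as Lee and Zhang do for Frenet curves in \cite[Section 2.3]{LZ}.

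\begin{lem}\label{potential}
Let $(A,B,F)$ be a positive triple of normed flags, and let $h=h(A,B)$.
\begin{enumerate}
\item For $1\leq i\leq n-1$,
\[W_i(A;B,F)=\sum_{j+k=n-i-1}\frac{\Delta_{i+1,j,k}\,\Delta_{i-1,j+1,k+1}}{\Delta_{i,j+1,k}\,\Delta_{i,j,k+1}}.\]
\item For $1\leq k\leq n-1$,
\[\frac{h_{k+1}}{h_k}\leq W_{n-k}(A;B,F)\,W_k(B;A,F).\]
\end{enumerate}
\end{lem}

\begin{proof}
Proof of (1). Let $(e_i)$ be a unit basis of $A$. For $0\leq k\leq n-i$, define $t_k$ by
\[e_{i+1}+t_ke_i\in A^{i-1}+B^{n-i-k}+F^k.\]
Then $W_i(A;B,F)=|t_{n-i}-t_0|$. Let $j=n-i-1-k$, and let $e'$ and $e''$ be the $(j+1)$st and $(k+1)$st vectors of unit bases of $B$ and $F$. Computing in the plane $\R^n/(A^{i-1}+B^j+F^k)$ gives
\[|t_{k+1}-t_k|=\frac{|e_i\wedge e_{i+1}|\,|e'\wedge e''|}{|e_i\wedge e'|\,|e_i\wedge e''|},\]
which is the corresponding term of the sum.

It remains to see that these non-zero increments have one sign. The space in (F2) is connected, so it is enough to check one triple. Take $e_i=\mathsf x^{n-i}\mathsf y^{i-1}$ and the flags defined by divisibility by powers of $\mathsf x$, $\mathsf y$ and $\mathsf x+\mathsf y$. The hyperplane defining $t_k$ consists of the forms apolar to $\mathsf x^{i-1}\mathsf y^{n-i-k}(\mathsf x+\mathsf y)^k$. This gives $t_k=ik/(n-i)$, which increases with $k$.

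Proof of (2). We have
\[\frac{h_{k+1}}{h_k}=
\frac{\Delta_{n-k+1,k-1,0}\,\Delta_{n-k-1,k,1}}{\Delta_{n-k,k,0}\,\Delta_{n-k,k-1,1}}\cdot
\frac{\Delta_{n-k-1,k+1,0}\,\Delta_{n-k,k-1,1}}{\Delta_{n-k,k,0}\,\Delta_{n-k-1,k,1}}.\]
By (1), the two factors are terms of $W_{n-k}(A;B,F)$ and of $W_k(B;A,F)$.
\end{proof}

We identify vectors in $\R^n$ with diagonal matrices, and set
\[a=\Big(\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2\Big).\]
If $(e_i)$ is a unit basis of $A$, let $A[s]$ be the normed flag with unit basis $(\exp(sa_i)e_i)$. Then
\begin{equation}\label{rescale}
W_i(A[s];B,F)=e^{-s}W_i(A;B,F),\qquad h(A[s],B[s'])=h(A,B)\exp((s+s')a).
\end{equation}
We write $\iota$ in the monomial basis, and regard elements of $\PSL(n,\R)$ as bases up to sign, or \emph{frames}. For $f\in\PSL(2,\R)$, assign the normed flag of the frame $\iota(f)$ to the image under $f$ of the horocycle $\mathrm{Im}\,z=1$. Moving a horocycle a distance $s$ towards its center replaces $A$ by $A[s]$.

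\subsection{Two estimates for positive matrices.}\label{matrices}
For a square matrix $M$ with positive entries, let
\[\tau(M)=\tanh\Big(\frac14\max_{i,j,i',j'}\log\frac{M_{ij}M_{i'j'}}{M_{ij'}M_{i'j}}\Big)<1.\]
This is unchanged when $M$ is multiplied by a positive diagonal matrix. The Birkhoff--Hopf theorem (see \cite{EN}) says that $\tau(MM')\leq\tau(M)\tau(M')$, and that the second largest eigenvalue modulus of $M$ is at most $\tau(M)$ times the largest. Directly from the definition,
\begin{equation}\label{rankone}
M_{ij}=p_iq_j(1+\eta_{ij})\ \text{ with }\ p_i,q_j>0,\ 0\leq\eta_{ij}\leq\eta\quad\Longrightarrow\quad\tau(M)\leq\eta.
\end{equation}
We will apply this to exterior powers. The ratio of the two largest eigenvalues of $\bigwedge^kM$ is $\lambda_k/\lambda_{k+1}$.

The second estimate says that along certain paths of matrices, an eigenvalue gap can be small only near boundedly many points. A matrix is \emph{totally non-negative} if all its minors are non-negative.

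\begin{lem}\label{generic}
Let $X_1,\dots,X_N$ be invertible totally non-negative $n\times n$ matrices, with $N\geq1$. Let $\lambda_1(t)\geq\dots\geq\lambda_n(t)>0$ be the eigenvalues of
\[X(t)=X_1\exp(ta)\cdots X_N\exp(ta).\]
There are a constant $C_N$, depending only on $n$ and $N$, and a set $Z\subset\R$ with at most $C_N$ elements such that for all $k$ and $t$,
\[\log\frac{\lambda_k(t)}{\lambda_{k+1}(t)}\geq\operatorname{dist}(t,Z)-C_N.\]
\end{lem}

\begin{proof}
We use the following inequality \cite{Ska,RS}. In a totally non-negative square matrix, the product of a minor and its complementary minor is at most the product of the principal minor on the odd indices and the principal minor on the even indices. In the language of \cite{RS}, the first product is a sum of some of the Temperley--Lieb immanants, these are non-negative, and the second product is the sum of all of them.

Let $E_k(t)$ be the trace of $\bigwedge^kX(t)$. By the Cauchy--Binet formula, it is the sum of the non-negative terms
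\[x_{\mathbf I}(t)=\prod_{s=1}^N\det (X_s)_{I_{s-1},I_s}\cdot e^{t\,a(\mathbf I)},\qquad a(\mathbf I)=\sum_{s=1}^N\sum_{i\in I_s}a_i,\]
over all cyclic sequences $\mathbf I=(I_1,\dots,I_N)$ of $k$-element subsets of $\{1,\dots,n\}$. Let $Z$ be the set of $t$ at which, for some $k$, two non-zero terms of $E_k$ with different exponents $a(\mathbf I)$ are equal. Its size is bounded in terms of $n$ and $N$.

Take a term $x_{\mathbf I}$ of $E_{k-1}$ and a term $x_{\mathbf I'}$ of $E_{k+1}$. List the $2k$ elements of $I_s$ and $I'_s$ together in weakly increasing order. Let $J_s$ and $J'_s$ consist of the entries in odd and in even positions. Both are $k$-element sets, because no entry occurs more than twice. Since $I_s\neq I'_s$, we have
\[a(\mathbf J)+a(\mathbf J')=a(\mathbf I)+a(\mathbf I'),\qquad a(\mathbf J)-a(\mathbf J')\geq1.\]
The $2k\times2k$ matrix obtained from $X_s$ by taking the rows in the $(s-1)$st list and the columns in the $s$th list is totally non-negative. Applying the inequality above to each of these matrices gives $x_{\mathbf I}x_{\mathbf I'}\leq x_{\mathbf J}x_{\mathbf J'}$.

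The smaller of $x_{\mathbf J}(t)$ and $x_{\mathbf J'}(t)$ is at most $e^{-\operatorname{dist}(t,Z)}$ times the larger. Summing over $\mathbf I$ and $\mathbf I'$, we get
\[E_{k-1}E_{k+1}\leq 4^{nN}e^{-\operatorname{dist}(t,Z)}E_k^2.\]
The lemma follows because $\lambda_1\cdots\lambda_k\leq E_k\leq2^n\lambda_1\cdots\lambda_k$ for every $k$.
\end{proof}

\subsection{Construction of the representations.}\label{construction}
We define two triples of normed flags, assemble them into a pair of pants, and then glue the pairs of pants.

\subsubsection*{The two triples}
For a function $\phi$ on triples of non-negative integers with sum $n$, consider the expressions
\begin{equation}\label{rhombus}
\phi(i+1,j,k)+\phi(i-1,j+1,k+1)-\phi(i,j+1,k)-\phi(i,j,k+1),
\end{equation}
where $1\leq i\leq n-1$ and $j+k=n-i-1$. Let $\mu_1(i)$ be their maximum over $j,k$. Define $\mu_2(i)$ and $\mu_3(i)$ in the same way, with the second or third argument of $\phi$ in the role of the first.

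\begin{lem}\label{hive}
Let $\phi(i,j,k)=ijk(1+\epsilon i)$ with $\epsilon>0$ small enough.
\begin{enumerate}
\item If $\nu\neq\nu'$ and $1\leq k\leq n-1$, then $\mu_\nu(n-k)>0$ or $\mu_{\nu'}(k)>0$.
\item If $n$ is even, then $\mu_\nu(n/2)\neq0$ for $\nu=1,2,3$.
\end{enumerate}
\end{lem}

\begin{proof}
For the symmetric function $ijk$, the expression \eqref{rhombus} equals $2i-n$. So for small $\epsilon$ we have $\mu_\nu(i)>0$ whenever $2i>n$. This proves (1) when $2k\neq n$.

Let $n=2m$, so that $m\geq2$. Only the term $\epsilon i^2jk$ contributes to $\mu_\nu(m)$. For $\nu=1$, the expressions are $\epsilon(2jk-m(m-1))$ with $j+k=m-1$, and these are all negative. For $\nu=2$, one of the expressions is
\[\phi(m,m-1,1)-\phi(m-1,m,1)=\epsilon m(m-1)>0.\]
The case $\nu=3$ is symmetric to this one. Hence $\mu_1(m)<0$ and $\mu_2(m),\mu_3(m)>0$, which proves the remaining claims.
\end{proof}

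Fix this $\phi$, and write $\mu^\pm=\max(\pm\mu,0)$. Define $\psi_\nu$ by $\psi_\nu(0)=\psi_\nu(n)=0$ and
\[\psi_\nu(i+1)+\psi_\nu(i-1)-2\psi_\nu(i)=-\mu_\nu(i)^+.\]
Set
\[\phi_2(i,j,k)=\psi_1(i)+\psi_2(j)+\psi_3(k),\qquad\phi_1=\phi_2+\phi.\]

Take two ideal triangles in the hyperbolic plane, of \emph{types} $1$ and $2$, with their vertices labeled $1,2,3$ in opposite cyclic orders. The mutually tangent horocycles at the vertices of each give a positive triple of normed flags. By symmetry, both triples have the same coordinates $\Delta^0_{ijk}$. By (F2), there are continuous paths of positive triples $\mathbf A^1(T)$ and $\mathbf A^2(T)$, for $T\geq0$, that start at these two triples and have coordinates
\[\Delta^0_{ijk}\exp(T\phi_1(i,j,k))\qquad\text{and}\qquad\Delta^0_{ijk}\exp(T\phi_2(i,j,k)).\]
Since $\phi$ vanishes when $ijk=0$, corresponding sides of the two triples have the same invariant $h$.

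Let $W^s_{\nu,i}$ be the value of $W_i$ at the vertex $\nu$ of $\mathbf A^s(T)$, computed from the other two flags of that triple. Write $\asymp$ for equality up to a factor between $c$ and $C$. Lemma \ref{potential}(1) gives
\begin{equation}\label{W}
W^1_{\nu,i}\asymp e^{-T\mu_\nu(i)^-},\qquad W^2_{\nu,i}\asymp e^{-T\mu_\nu(i)^+},\qquad W^1_{\nu,i}+W^2_{\nu,i}\asymp1.
\end{equation}

\subsubsection*{A pair of pants}
Let $r\geq1$, and let $P$ be a hyperbolic pair of pants whose boundary components are labeled $1,2,3$ and have length $r$. For each boundary line of its universal cover $\tilde P$, call the endpoint on the right, as one faces into $\tilde P$, its \emph{vertex}. Spinning the seams towards these endpoints divides the interior of $P$ into two ideal triangles, one of each type. The combinatorics of this triangulation does not depend on $r$.

Let $v$ be a vertex and $\bar v$ the other endpoint of its boundary line. The triangles at $v$ are $t_j=(v,z_j,z_{j+1})$ for $j\in\Z$, and their types alternate. In suitable coordinates, $v=\infty$, $\bar v=0$ and $z_j=-e^{jr/2}$.

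Give each triangle $t$ its mutually tangent horocycles, and let $A_{t,v}$ be the resulting normed flag at its vertex $v$. If we cross an edge from $t$ to $t'$, with its endpoint $v'$ on the left and $v$ on the right, then
\begin{equation}\label{shear}
A_{t',v'}=A_{t,v'}[-r/2],\qquad A_{t',v}=A_{t,v}[r/2].
\end{equation}

Now let $T$ vary. We assign to each triangle of type $s$ a $\PSL(n,\R)$-translate of $\mathbf A^s(T)$ so that \eqref{shear} continues to hold. This is possible because corresponding sides have the same $h$, and the rescalings in \eqref{shear} preserve $h$ by \eqref{rescale}. The relative position of two adjacent triples is determined up to finitely many choices, and we take the one that is continuous in $T$ and is the given one at $T=0$. It then depends only on the image of the edge in $P$. Since the dual graph of the triangulation is a tree, we obtain a continuous path of representations of $\pi_1(P)$, each with an equivariant family of normed flags $A_{t,v}$.

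By \eqref{shear}, $A_{t_j,v}=A_{t_0,v}[jr/2]$. The boundary element taking $t_0$ to $t_2$ therefore takes $A_{t_0,v}$ to $A_{t_0,v}[r]$. By continuity its eigenvalues have one sign, so it has matrix $\exp(ra)$ in some unit basis of $A_{t_0,v}$.

Fix an equivariant bijection between the lifts $\tilde p$ of the base point on each boundary line and the triangles $t$ of type $1$ at its vertex $v$. Let $f^{\mathrm{out}}(\tilde p)$ be the unit basis of $A_{t,v}$ made of eigenvectors of the boundary element. Its signs are chosen so that it is continuous in $T$ and lies in $\iota(\PSL(2,\R))$ at $T=0$. Put
\[f^{\mathrm{in}}(\tilde p)=f^{\mathrm{out}}(\tilde p)\,w,\qquad w=\iota\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\]
The matrix $w$ is antidiagonal with alternating entries $\pm1$, and it has order two in $\PSL(n,\R)$.

\subsubsection*{The gluing}
Fix $b\in\R^n$ with coordinate sum $0$ such that the numbers $(b_i-b_j)/(i-j)$, for $i<j$, are pairwise distinct. Let $0\leq\sigma\leq r$. Carry out the construction above in every pair of pants of $S$.

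At the base point of each pants curve, require that the frame $f^{\mathrm{in}}$ of the pair of pants that is entered in the preferred direction equals $f^{\mathrm{out}}\exp(Tb+\sigma a)$, where $f^{\mathrm{out}}$ belongs to the pair of pants that is left. The oriented pants curve has matrix $\exp(ra)$ in both frames, so the two boundary holonomies agree. By van Kampen's theorem, we get a representation
\[\rho=\rho_{r,T,\sigma}:\Gamma\to\PSL(n,\R),\]
together with equivariant families of normed flags and frames over the universal cover of $S$.

At $T=0$ this is the usual gluing of hyperbolic pairs of pants, composed with $\iota$. Everything is continuous in $T$, so $\rho$ is Hitchin. Let $\xi$ be its boundary map. The flag of $A_{t,v}$ is the attracting flag of a boundary element with attracting point $v$, so it is $\xi(v)$. Note that $\xi(x)$ is continuous in $T$ when $x$ is a fixed point of a non-trivial element of $\Gamma$.

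For $\kappa\in\Ac$, with a lift from $\tilde p$ to $\tilde q$, define
\[M(\kappa)=f^{\mathrm{in}}(\tilde p)^{-1}f^{\mathrm{out}}(\tilde q).\]
This does not depend on $\sigma$. If $\gamma$ is as in \eqref{normal}, then $\rho(\gamma)$ is conjugate to
\begin{equation}\label{product}
M(\kappa_1)D_1\cdots M(\kappa_N)D_N.
\end{equation}
Here $D_i=\exp(\zeta_i)$ for a crossing in the preferred direction and $D_i=w\exp(-\zeta_i)w^{-1}$ otherwise, where
\begin{equation}\label{zeta}
\zeta_i=Tb+(\sigma+m_ir)a.
\end{equation}

\subsection{Crossing a pair of pants.}\label{crossing}
The next proposition is the main estimate. Its error terms do not grow with $T$.

\begin{prop}\label{arc}
Let $\kappa\in\Ac$. Then $M(\kappa)$ is represented by a matrix $M$ of determinant $1$ such that the following hold for $1\leq k\leq n-1$.
\begin{enumerate}
\item The entries of $\bigwedge^kM$ are positive, and the ratio of any two is at most $e^{Cr}$.
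\item If $\kappa$ is a seam, or if $\kappa$ is a wave and $2k=n$, then $\tau(\bigwedge^kM)\leq e^{Cr-cT}$.
\end{enumerate}
\end{prop}

\begin{proof}
Lift $\kappa$ to a path from $\tilde p$ to $\tilde q$. Let $v,v'$ be the vertices of the two boundary lines that it joins, and let $A,B$ be the normed flags of $f^{\mathrm{out}}(\tilde p)$ and $f^{\mathrm{out}}(\tilde q)$. Number the triangles at $v$ so that $A=A_{t_0,v}$. We work in the frame $f^{\mathrm{in}}(\tilde p)$. In it, $\xi(\bar v)$ is the standard flag and $U$ is the unipotent stabilizer of $A$.

\emph{Step 1: the unipotent coordinates.} For a vertex $x\neq v$ of $\tilde P$, let $u(x)\in U$ take $\xi(\bar v)$ to $\xi(x)$. Order these vertices from $\bar v$ to $v$. If $x<x'$, then $u(x)$ and $u(x)^{-1}u(x')$ lie in $U_{>0}$. This is clear at $T=0$, and follows for all $T$ from (F3) and the continuity principle.

The subdiagonal entries of $u(x)^{-1}u(x')$ are the numbers $W_i(A;\xi(x),\xi(x'))$, in reverse order. In particular, these numbers are additive over consecutive intervals. If $v$ has label $\nu$ and $t_j$ has type $s$, then by \eqref{rescale},
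\begin{equation}\label{sector}
W_i(A;\xi(z_j),\xi(z_{j+1}))=e^{jr/2}W^s_{\nu,i}.
\end{equation}

Fix a vertex $x$, say with $z_j\leq x<z_{j+1}$. We claim that every non-trivial minor of $u(x)$ lies between $e^{-Cr}$ and $e^{Cr}$, where $C$ depends on $j$. We will use this for finitely many values of $j$.

By continuity of $\xi$, $u(z_q)$ tends to the identity as $q\to-\infty$. Summing \eqref{sector} and using \eqref{W} shows that the subdiagonal entries of $u(x)$ are at most $e^{Cr}$. Each parameter in the factorization \eqref{lusztig} is at most the corresponding subdiagonal entry. This proves the upper bound.

For the lower bound, factor $u(x)$ at the points $z_{j-2p},z_{j-2p+2},\dots,z_j$. Each of the $p$ middle factors spans one triangle of each type. By \eqref{W} and \eqref{sector}, all of its subdiagonal entries are at least $e^{-Cr}$. Hence the factorization \eqref{lusztig} of the $q$th middle factor contains some $y_{i_q}(s_q)$ with $s_q\geq e^{-Cr}/p$. By the Cauchy--Binet formula, deleting totally non-negative unitriangular factors from a product of such matrices does not increase any minor. So the minors of $u(x)$ are at least those of $y_{i_1}(s_1)\cdots y_{i_p}(s_p)$. The non-trivial ones are non-zero polynomials in the $s_q$ with non-negative integer coefficients. This proves the claim.

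\emph{Step 2: the Gauss decomposition.} Let $h=h(A,B)$. By the definitions of $u(v')$ and $h$,
\[M=u(v')\,h\,u'\]
with $u'$ upper unitriangular. A priori the diagonal factor is $h$ only up to signs. At $T=0$, however, $M(\kappa)$ is the image under $\iota$ of a matrix with positive entries, so by continuity we can take all the signs to be positive.

The reversed path has matrix $wM^{-1}w^{-1}$, whose lower unitriangular factor is $wu'^{-1}w^{-1}$. By Jacobi's formula for the minors of an inverse, this factor has the same minors as $u'$, rearranged. Step 1, applied to the reversed path, shows that the non-trivial minors of $u'$ also lie between $e^{-Cr}$ and $e^{Cr}$.

Choose a third vertex $x$ of $\tilde P$. By Step 1, the numbers $W_i(A;\xi(v'),\xi(x))$ and $W_i(B;\xi(v),\xi(x))$ are at most $e^{Cr}$. So Lemma \ref{potential}(2) gives $h_{i+1}/h_i\leq e^{Cr}$ for all $i$.

Let $I_0=\{1,\dots,k\}$. It follows that each diagonal entry of $\bigwedge^kh$ other than $h_1\cdots h_k$ is at most $e^{Cr}h_{k+1}/h_k$ times that one. The minors $\det u(v')_{I,I_0}$ and $\det u'_{I_0,J}$ are non-trivial for all $I$ and $J$. Therefore
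\[\det M_{I,J}=h_1\cdots h_k\,\det u(v')_{I,I_0}\,\det u'_{I_0,J}\,(1+\eta_{IJ}),\qquad 0\leq\eta_{IJ}\leq e^{Cr}\frac{h_{k+1}}{h_k}.\]
This proves (1). By \eqref{rankone}, it also reduces (2) to the inequality $h_{k+1}/h_k\leq e^{Cr-cT}$.

\emph{Step 3: simple arcs.} Since $\Ac$ is finite, replacing $A$ and $B$ by the normed flags of the triangles used below changes $h_{k+1}/h_k$ by a factor of at most $e^{Cr}$, by \eqref{rescale}.

If $\kappa$ is a seam, then $v$ and $v'$ are vertices of a common triangle of type $2$, with labels $\nu\neq\nu'$. By Lemma \ref{potential}(2), \eqref{W} and Lemma \ref{hive}(1),
\[\frac{h_{k+1}}{h_k}\leq e^{Cr}\,W^2_{\nu,n-k}W^2_{\nu',k}\leq e^{Cr-cT}.\]

If $\kappa$ is a wave, then $v$ and $v'$ have the same label $\nu$, and they are opposite vertices of adjacent triangles $(v,x,x')$ and $(v',x,x')$. Apply Lemma \ref{potential}(2) to the flags at $v$, $v'$ and $x$. As seen from $v$, the point $v'$ lies between $x$ and $x'$, and the same is true with $v$ and $v'$ exchanged. Using the additivity in Step 1, we find for $2k=n$ that
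\[\frac{h_{k+1}}{h_k}\leq e^{Cr}\,W^1_{\nu,k}W^2_{\nu,k}\leq e^{Cr-T|\mu_\nu(k)|}.\]
Lemma \ref{hive}(2) finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}\label{end}
For $\zeta\in\R^n$, let $\gap_k(\zeta)$ be the difference between its $k$th and $(k+1)$st largest coordinates. This function is Lipschitz and positively homogeneous. It satisfies $\gap_k(-\zeta)=\gap_{n-k}(\zeta)$ and $\gap_k(sa)=|s|$.

By the choice of $b$, the vector $Tb+sa$ has at most one pair of equal coordinates when $(T,s)\neq(0,0)$. So at most one of its gaps vanishes. By compactness,
\begin{equation}\label{twogaps}
\gap_k(Tb+sa)+\gap_{n-k}(Tb+sa)\geq cT\qquad\text{if }2k\neq n,
\end{equation}
for all $T\geq0$ and $s\in\R$.

\begin{prop}\label{long}
There is a constant $Q>0$ with the following property. Let $R\geq1$, $T=QR$, $r\in[R,2R]$ and $\sigma\in[0,R]$. Then for $\rho=\rho_{r,T,\sigma}$, every $\gamma$ as in \eqref{normal} and every $k$,
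\[l^k_\rho(\gamma)\geq R\,(c|\gamma|-C).\]
\end{prop}

\begin{proof}
Write $M_i=M(\kappa_i)$, and set
\[\theta_i=-\log\tau\Big({\textstyle\bigwedge^k}(M_iD_iM_{i+1})\Big)>0,\qquad\Theta=\sum_{i=1}^N\theta_i.\]
The square of \eqref{product} contains $2N$ factors $M_i$. Up to cyclic permutation, they can be grouped into consecutive pairs in two ways. Applying the Birkhoff--Hopf theorem to both groupings and adding gives $2\,l^k_\rho(\gamma^2)\geq2\Theta$, that is,
\begin{equation}\label{sum}
l^k_\rho(\gamma)\geq\Theta/2.
\end{equation}

The largest diagonal entry of $\bigwedge^kD_i$ is at least $\exp(\gap_k(\pm\zeta_i))$ times each of the others, where the sign is that of the $i$th crossing. By Proposition \ref{arc}(1) and \eqref{rankone},
\begin{equation}\label{cylinder}
\theta_i\geq\gap_k(\pm\zeta_i)-Cr.
\end{equation}

We claim that whenever $\kappa_i$ is a seam or a wave,
\begin{equation}\label{pair}
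\theta_{i-1}+\theta_i\geq cT-Cr.
\end{equation}
If $\kappa_i$ is a seam or $2k=n$, this follows from Proposition \ref{arc}(2), because $\theta_i\geq-\log\tau(\bigwedge^kM_i)$. Otherwise $\kappa_i$ is a wave and $2k\neq n$. Then the crossings before and after $\kappa_i$ pass through the same pants curve in opposite directions. By Lemma \ref{topology} and \eqref{zeta}, $\|\zeta_{i-1}-\zeta_i\|\leq Cr$. So \eqref{cylinder} gives
\[\theta_{i-1}+\theta_i\geq\gap_k(\zeta_i)+\gap_{n-k}(\zeta_i)-Cr,\]
and the claim follows from \eqref{twogaps}.

Fix $Q$ so large that the right side of \eqref{pair} is at least $2R$. From now on, constants may depend on $Q$. By Lemma \ref{topology}, \eqref{pair} holds for at least $N-K$ indices, so
\[\Theta\geq R(N-K).\]
Also, \eqref{zeta} and \eqref{cylinder} give $\theta_i\geq R|m_i|-CR$, so
\[\Theta\geq R\sum_{i=1}^N|m_i|-CRN.\]
Together these give $R|\gamma|\leq C(\Theta+R)$. Now apply \eqref{sum}.
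\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both sides of the desired inequality are homogeneous under taking powers, and a curve has at least as many self-intersections as its primitive root. So we may assume that $\gamma$ is primitive. Let $R$ be large, and let $T=QR$. We will choose $r\in[R,2R]$ and then $\sigma\in[0,R]$.

If $\gamma$ is a pants curve, then $l^k_\rho(\gamma)=r\geq cR\,l(\gamma)$.

Next, consider the finitely many non-peripheral curves $\gamma$ that lie in a pair of pants and have at most $K$ self-intersections. Each crosses a fixed positive number $N$ of edges of the triangulation. Whenever $\gamma$ enters or leaves a triangle $t$ through an edge with left endpoint $v'$ and right endpoint $v$, take the unit basis of $A_{t,v'}$ whose reverse spans the flag $\xi(v)$. As before, choose its signs so that it is continuous in $T$ and lies in $\iota(\PSL(2,\R))$ at $T=0$.

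By \eqref{shear}, the two frames on an edge differ by $\exp(-ra/2)$. The two frames in a triangle differ by a matrix $X_i$ that depends on $T$ but not on $r$, since the triples $\mathbf A^s(T)$ do not depend on $r$. The two edges share an endpoint, so $X_i$ is triangular. At $T=0$ it is the image under $\iota$ of a triangular matrix with three positive entries. By the continuity principle, $X_i$ is totally non-negative for all $T$. Thus $\rho(\gamma)$ is conjugate to
\[X_1\exp(-ra/2)\cdots X_N\exp(-ra/2).\]
Apply Lemma \ref{generic} to each of these curves. The union of the resulting sets $Z$ has at most $C$ elements, so there is $r\in[R,2R]$ for which $-r/2$ is at distance at least $cR$ from it. For this $r$ and any $\sigma$, all these curves satisfy $l^k_\rho(\gamma)\geq cR-C$.

Finally, consider the curves that cross a pants curve. By Proposition \ref{long}, they satisfy $l^k_\rho(\gamma)\geq cR\,l(\gamma)$ for every $\sigma\in[0,R]$, apart from a finite set of exceptions that does not depend on $R$. Since $w\exp(-\sigma a)w^{-1}=\exp(\sigma a)$, each $D_i$ in \eqref{product} is $\exp(\sigma a)$ times a positive diagonal matrix that does not depend on $\sigma$. By Proposition \ref{arc}(1), the product \eqref{product} therefore has the form required in Lemma \ref{generic}, with $t=\sigma$. As before, there is $\sigma\in[0,R]$ for which all the exceptions satisfy $l^k_\rho(\gamma)\geq cR-C$.

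The curves to which we applied Lemma \ref{generic} form a fixed finite set, so their hyperbolic lengths are bounded. For all large $R$, we conclude that $l^k_\rho(\gamma)\geq cR\,l(\gamma)$ for every $k$ and every $\gamma$ with at most $K$ self-intersections. It remains to take $R\geq L/c$.
\end{proof}

\section{Further remarks.}

\subsection{Corollaries.}

\begin{proof}[Proof of Corollary \ref{bers}]
The self-intersection number is constant on mapping class group orbits, so it is at most some $K$ on $\mathcal C$. Also, $l$ is bounded below by a positive constant. Apply Theorem \ref{main} and let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{thurston}]
Matrix norms are submultiplicative, and $l(\gamma)$ is comparable to the shortest word length in the conjugacy class of $\gamma$. Hence $l^k_{\rho_0}\leq L_0\,l$ for some $L_0$. Theorem \ref{main} with $K=0$ and $L=L_0/\epsilon$ gives the first inequality.

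If the second supremum were some $s<1$, then every curve with $l^k_\rho\leq x$ would have $l^k_{\rho_0}\leq sx$. This contradicts \eqref{entropy}, applied to both $\rho$ and $\rho_0$.
\end{proof}

The growth rate \eqref{entropy} of all closed curves is the same at every point of $\Hit_n(S)$. In contrast, simple closed curves can be arbitrarily sparse.

\begin{cor}
Let $n\geq3$ and $\epsilon>0$. There is $\rho\in\Hit_n(S)$ such that for all $x>0$,
\[\#\{\text{simple }\gamma:\min_k l^k_\rho(\gamma)\leq x\}\leq\epsilon\,x^{6g-6}.\]
\end{cor}

\begin{proof}
By Mirzakhani's theorem \cite{Mir}, at most $Cx^{6g-6}$ simple closed geodesics have $l\leq x$. For $\rho$ as in Theorem \ref{main}, the left side is therefore at most $C(x/L)^{6g-6}$.
\end{proof}

\subsection{Necessity of the hypotheses.}\label{sharp}
For $L>1$, no Hitchin representation satisfies $l^k_\rho\geq L\cdot l$ on all closed curves, because both $l^k_\rho$ and $l$ have entropy $1$. So the bound on self-intersections is needed.

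For $n=2$ and large $L$, Theorem \ref{main} would contradict Bers' theorem. In the proof, the hypothesis $n\geq3$ enters in Lemma \ref{hive}. When $n=2$, the function $\phi$ vanishes identically, which reflects the fact that a hyperbolic pair of pants is determined by its boundary lengths.

\end{document}
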